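\documentclass[10pt, reqno]{amsart}

\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bdd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Cosmetic crossings and totally knotted Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Seifert surface whose exterior has incompressible boundary and contains no two essential annuli whose boundaries intersect essentially. We show that twisting any essential band of $F$ changes the surface. It follows that the generalized cosmetic crossing conjecture holds for every knot whose minimal genus Seifert surface is unique and of this kind. No assumption is made on the genus, the Alexander polynomial or the branched double cover, and the class of knots covered realizes every Seifert matrix. The conjecture in general remains open.
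\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$. A {\it crossing disc} for $K$ is an embedded disc that $K$ meets transversely in two interior points of opposite sign. Performing $1/q$ surgery on its boundary, with $q\neq 0$, is a {\it generalized crossing change}; the case $q=\pm1$ is an ordinary crossing change. The change is {\it nugatory} if the boundary of the crossing disc bounds a disc in $S^3\setminus K$. It is {\it cosmetic} if it is not nugatory and the resulting knot is isotopic to $K$. The following question is due to Lin for $q=\pm1$, and the expected negative answer is known as the (generalized) cosmetic crossing conjecture.

\begin{prob}[{\cite[Problem 1.58]{Kirby}}] \label{prob}
Does any knot in $S^3$ admit a cosmetic generalized crossing change?
\end{prob}

For ordinary crossing changes the answer is no for the unknot \cite{ST89}, two-bridge knots \cite{Torisu}, fibred knots \cite{Kal}, genus one knots with nontrivial Alexander polynomial \cite{BFKP,Ito} and special alternating knots \cite{Bon}. Lee \cite{Lee}, extending work of Lidman and Moore \cite{LM}, recently settled the case of knots whose branched double cover is an L-space. The results of \cite{Kal} and \cite{Lee} hold for all $q$. Uniqueness of a minimal genus Seifert surface was used in \cite{BFKP} to turn a cosmetic crossing change into a congruence of Seifert matrices. An obstruction of that kind says nothing when the crossing change leaves the Seifert matrix alone, as happens whenever the twisted band separates the surface.

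We do not settle Problem \ref{prob} for all knots. We settle it for a class defined only by the topology of the surface exterior. For a Seifert surface $F$ of positive genus, write
\[
N=F\times[-1,1]\subset S^3,\qquad M(F)=S^3\setminus \Int N .
\]
The surface is {\it totally knotted} if $\bdd M(F)$ is incompressible in $M(F)$. We say that $M(F)$ has {\it no crossing annuli} if the boundaries of any two essential annuli in $M(F)$ can be made disjoint by an isotopy. This holds, for example, when there are no essential annuli. Essential tori are allowed. Two surfaces are {\it equivalent} if an orientation-preserving homeomorphism of $S^3$ takes one to the other. Orientations of knots and surfaces need not be respected.

\begin{thm} \label{thm}
\begin{enumerate}
\item Let $F$ be a totally knotted Seifert surface such that $M(F)$ has no crossing annuli. Let $F_q$ be obtained by inserting $q$ full twists in $F$ along an essential properly embedded arc. Then the surfaces $F_q$, for $q\in\bZ$, are pairwise inequivalent.
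\item Suppose that every minimal genus Seifert surface of $K$ satisfies the hypothesis of {\rm (1)}, and that any two such surfaces with orientation-preservingly homeomorphic exteriors are equivalent. Then $K$ admits no cosmetic generalized crossing change.
\end{enumerate}
\end{thm}

The second assumption in (2) is automatic if the minimal genus Seifert surface is unique. Every Seifert matrix of positive size is realized by the minimal genus surface of a knot to which (2) applies; see Proposition \ref{examples}. In particular, the theorem covers nonfibred knots of every positive genus with Alexander polynomial one.

The closest earlier argument is Kalfagianni's proof for fibred knots \cite{Kal}. She converts a cosmetic crossing change into a relation in a mapping class group, and excludes that relation by a theorem on commutator lengths of Dehn twists which rests on gauge theory. We also pass to a mapping class group, namely that of the closed surface $\bdd N$. Here there is no monodromy and no commutator, and we use a count of twists instead. A {\it multitwist} is a product $\prod_i\tau_{c_i}^{n_i}$ of powers of right-handed Dehn twists about disjoint, essential, pairwise nonisotopic curves. Its {\it total exponent} is $\sum_i n_i$. The identity is a multitwist of total exponent zero.

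\begin{thm} \label{positivity}
Let $F$ be a compact connected oriented surface of positive genus with one boundary component, and let $N=F\times[-1,1]$. Let $\tau$ be the right-handed twist about an essential disc $D\subset N$. Let $\hat f=f\times(\pm\id)$ be an orientation-preserving product homeomorphism of $N$, and put $h=\tau^q\hat f$ with $q\ne 0$. If $h^k|_{\bdd N}$ is isotopic to a multitwist for some $k>0$, then its total exponent is nonzero and has the sign of $q$.
\end{thm}

An equivalence from $F$ to $F_q$ gives a homeomorphism $h$ of this form that also extends over $M(F)$. Johannson's theory then shows that a power of $h$ is a multitwist of total exponent zero, contradicting Theorem \ref{positivity}.

To prove Theorem \ref{positivity} we compute the action of $h$ on the homology of large finite covers of $\bdd N$. Passing to covers in order to make separating twists visible is a familiar device; compare Smith's work on Lefschetz fibrations \cite{Smith}. In our setting the computation shows that a certain quadratic form on the cycles of a trivalent graph is almost positive semidefinite. The normalized trace of this form converges to one third of the total exponent.

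Section \ref{prelims} recalls the topological results that we use and proves the required lemma on graphs. Section \ref{main} contains the computation in covers, the examples, and the proof of Theorem \ref{thm}.

\section{Preliminaries} \label{prelims}

Homology has real coefficients unless stated otherwise. A {\it meridian} of a handlebody $N$ is an essential simple closed curve on $\bdd N$ that bounds a disc in $N$. By Dehn's lemma, an essential simple closed curve that is not a meridian is nontrivial in $\pi_1(N)$.

\subsection{Crossing changes and Seifert surfaces}

Let $\alpha$ be an essential properly embedded arc in a Seifert surface $F=F\times\{0\}$. Then $D=\alpha\times[-1,1]$ is an essential disc in the handlebody $N$. If $\tau\colon N\to N$ is the twist about $D$, then the surface in Theorem \ref{thm} is
\[
F_q=\tau^q(F)\subset N\subset S^3.
\]
All of the surfaces $F_q$ have the same neighbourhood $N$, and hence the same exterior.

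The next statement is a standard consequence of Gabai's theorem that the Thurston norm drops for at most one Dehn filling \cite[Cor.\,2.4]{Gabai}; see \cite{ST89}, \cite[Sec.\,5]{Kal} and \cite[Sec.\,2]{BFKP}.

\begin{prop} \label{gabai}
Suppose that a generalized crossing change which is not nugatory turns $K$ into a knot $K'$ of the same genus. Then there are a minimal genus Seifert surface $F$ for $K$, an essential arc $\alpha\subset F$ and an integer $q\neq0$ such that $F_q$ is a minimal genus Seifert surface for $K'$.
\end{prop}

\subsection{Multitwists on the boundary of a 3-manifold}

A Dehn twist about a properly embedded annulus with boundary $a\cup a'$ in an oriented 3-manifold restricts to $(\tau_a\tau_{a'}^{-1})^{\pm1}$ on the boundary. We use two results about such twists.

\begin{prop}[{Johannson \cite[Cor.\,27.6]{Joh}}] \label{johannson}
Let $M$ be a compact orientable irreducible $3$-manifold with nonempty incompressible boundary. The Dehn twists about essential annuli and tori generate a subgroup of finite index in the mapping class group of $M$.
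\end{prop}

\begin{prop}[{Oertel \cite{Oertel}, McCullough \cite{McC}}] \label{mccullough}
Suppose that a multitwist $\prod_i\tau_{c_i}^{n_i}$ extends over a handlebody $N$. Then, up to isotopy, it is the restriction of a product of twists about disjoint discs and annuli in $N$, each of whose boundary curves is isotopic to some $c_i$.
\end{prop}

The two boundary curves of an annulus in $N$ are homotopic in $N$, so either both are meridians or neither is. Therefore, in the situation of Proposition \ref{mccullough},
\begin{equation} \label{meridian sum}
\sum_i n_i=\sum_{c_i\text{ a meridian}} n_i .
\end{equation}

\subsection{Cycles in trivalent graphs}

Let $\Gamma$ be a finite connected trivalent graph with a set $E$ of oriented edges. Loops and multiple edges are allowed. Let $\Gamma_j\to\Gamma$ be connected regular covers of finite degree $d_j$ whose girths tend to infinity. Write $E_j$ for the edge set of $\Gamma_j$, and $Z_j\subset\bR^{E_j}$ for the space of $1$-cycles. A function $n\colon E\to\bR$ pulls back to each $E_j$ and defines a quadratic form
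\[
Q_j(x)=\sum_{e\in E_j}n_e\,x_e^2,\qquad x\in Z_j .
\]

\begin{lemma} \label{graph}
Suppose that $n$ is not identically zero, and that $Q_j$ is nonnegative on a subspace of $Z_j$ of codimension $o(d_j)$. Then $\sum_{e\in E}n_e>0$.
\end{lemma}

The first step below combines the classical arguments of Nash-Williams and Foster for electrical networks; see \cite{LP}.

\begin{proof}
Give $\bR^{E_j}$ the inner product in which the edges are orthonormal, and let $p_j$ be the orthogonal projection onto $Z_j$.

Let $\bT$ be the universal cover of $\Gamma$, a trivalent tree. For an edge $e$ of $\bT$ and $s\geq1$, there are $2^s$ edges at distance $s$ from $e$ on each side of $e$, where adjacent edges have distance one. Let $\psi_e$ be the flow that has value $1/3$ on $e$ and divides equally at each vertex as one moves away from $e$. Its absolute value at distance $s$ is $2^{-s}/3$, so it is square-summable. Let $\psi_e^r$ be its truncation to the edges at distance at most $r$, and set
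\[
\kappa_r=1+2\sum_{s=1}^r2^{-s}=3-2^{1-r}.
\]
Any flow $x$ without sources or sinks has total flux $x_e$ through the $2^s$ edges at distance $s$ on either side of $e$. Using the Cauchy--Schwarz inequality for the first relation, we get
\begin{equation} \label{flux}
\|x\|^2\geq\kappa_r x_e^2,\qquad \langle x,\psi_e^r\rangle=\frac{\kappa_r x_e}{3},\qquad \|\psi_e^r\|^2=\frac{\kappa_r}{9}.
\end{equation}
For fixed $r$ and large $j$, the relevant neighbourhood of $e$ embeds in $\Gamma_j$. We then use the same symbols for the images of $e$ and $\psi^r_e$, and \eqref{flux} holds for $x\in Z_j$.

\smallskip
{\it Step 1: the limit of $p_j$.} Put $a_j(e)=\langle p_je,e\rangle=\|p_je\|^2$. Since the cover is regular, this number depends only on the image of $e$ in $E$. Applying \eqref{flux} to $x=p_je$ gives $a_j(e)\leq 1/\kappa_r$ for large $j$. Hence $\limsup_j a_j(e)\leq1/3$. On the other hand, the average of $a_j$ over $E$ is
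\[
\frac{\dim Z_j}{|E_j|}=\frac{|E_j|-\frac23|E_j|+1}{|E_j|}>\frac13 .
\]
As $E$ is finite, $a_j(e)\to1/3$ for every $e$. By \eqref{flux} again,
\begin{equation} \label{convergence}
\lim_{j\to\infty}\|p_je-\psi_e^r\|^2=\frac13-\frac{2\kappa_r}{9}+\frac{\kappa_r}{9}=\frac{2^{1-r}}{9}.
\end{equation}

Let $A_j=p_j\,n\,p_j$, where $n$ acts diagonally. This symmetric operator represents $Q_j$ on $Z_j$, vanishes on $Z_j^\perp$, and has norm at most $C=\max|n_e|$. We have
\begin{equation} \label{trace}
\frac{\tr A_j}{d_j}=\sum_{e\in E}n_e\,a_j(e)\longrightarrow\frac13\sum_{e\in E}n_e .
\end{equation}
For square-summable functions on the edges of $\bT$, put $B(x,y)=\sum_e n_ex_ey_e$. Letting $r\to\infty$ in \eqref{convergence} shows that, for any two edges $e,e'$ of $\bT$,
\begin{equation} \label{entries}
\langle A_je,e'\rangle\longrightarrow B(\psi_e,\psi_{e'}).
\end{equation}

\smallskip
{\it Step 2: some limit in \eqref{entries} is nonzero.} Let $\mathcal H$ be the Hilbert space of square-summable flows on $\bT$ without sources or sinks. By \eqref{flux}, $\langle x,\psi_e\rangle=x_e$ for $x\in\mathcal H$. Thus the flows $\psi_e$ span a dense subspace of $\mathcal H$, and it suffices to show that $B$ does not vanish on $\mathcal H$.

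Choose an edge $e$ with $n_e\neq0$. At each end of $e$ there are two further edges. Let $x$ be the flow with $x_e=1$ that uses just one of these edges at each end, and divides equally at all subsequent vertices. Define $y$ in the same way using the other two edges. Then $x,y\in\mathcal H$, and their supports have only the edge $e$ in common. So $B(x,y)=n_e\neq0$.

\smallskip
{\it Step 3: the sign of the trace.} The deck group commutes with $A_j$ and acts freely on $E_j$. Hence each matrix entry of $A_j$ is repeated in at least $d_j$ positions. By Step 2 there is $c>0$ such that $\tr A_j^2\geq c\,d_j$ for large $j$. By hypothesis $A_j$ has $o(d_j)$ negative eigenvalues. Summing over the eigenvalues $\lambda$ of $A_j$, we obtain
\[
c\,d_j\leq\sum\lambda^2\leq C\sum|\lambda|\leq C\tr A_j+o(d_j).
\]
Together with \eqref{trace}, this gives $\sum_{e\in E}n_e\geq 3c/C>0$.
\end{proof}

\section{The obstruction} \label{main}

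In the next two subsections we work under the hypotheses of Theorem \ref{positivity}. Reversing the orientation of $N$ changes the signs of both $q$ and the total exponent, so we may assume that $q>0$. After doubling $k$ we may also assume that $k$ is even. Write $S=\bdd N$, and let
\[
T=\prod_i\tau_{c_i}^{n_i}
\]
be the multitwist isotopic to $h^k|_S$. Let $I$ be the set of indices $i$ for which $c_i$ is a meridian. The curves $L_s=\hat f^s(\bdd D)$ are meridians, and for each $m\geq1$ we have on $S$
\begin{equation} \label{power}
h^{km}=P_m\circ(f^{km}\times\id),\qquad P_m=\tau_{L_0}^q\tau_{L_1}^q\cdots\tau_{L_{km-1}}^q .
\end{equation}

\subsection{The covers}

Extend the curves $c_i$, $i\in I$, to a pants decomposition of $S$ by meridians. The corresponding discs cut $N$ into balls, and the dual graph $\Gamma$ is a trivalent spine of $N$. Define $n_e=n_i$ if the edge $e$ is dual to $c_i$, and $n_e=0$ for the remaining edges. By \eqref{meridian sum},
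\begin{equation} \label{sum}
\sum_in_i=\sum_{e\in E}n_e .
\end{equation}

Choose a decreasing sequence of characteristic subgroups of finite index $d_j$ in the free group $\pi_1(N)$, with trivial intersection. They define regular covers
\[
N_j=F^{(j)}\times[-1,1],\qquad S_j=\bdd N_j,\qquad \Gamma_j\subset N_j ,
\]
and every homeomorphism of $N$ lifts to $N_j$. The order of any nontrivial element of $\pi_1(N)$ in the deck group tends to infinity with $j$, and so does the girth of $\Gamma_j$.

Let $\omega$ be the intersection form on $H_1(S_j)$, with its sign chosen so that
\[
(\tau_c)_*x=x+\omega(c,x)\,c
\]
for every simple closed curve $c$. Let $\Lambda_j$ be the kernel of $H_1(S_j)\to H_1(N_j)$. It is isotropic for $\omega$, and it contains the class of each lift of a meridian. Let $W_j\subset H_1(S_j)$ be the image of $H_1(F^{(j)}\times\{1\})$. Then $W_j$ maps isomorphically onto $H_1(N_j)=Z_j$, and we identify these spaces. Under this identification the form of Lemma \ref{graph} is
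\[
Q_j(x)=\sum_{i\in I}n_i\sum_{\wt c\to c_i}\omega(\wt c,x)^2 .
\]
Here and below, $\wt c\to c$ indicates that $\wt c$ ranges over the components of the preimage of $c$ in $S_j$.

For $i\notin I$, let $o_{ij}$ be the order of $c_i$ in the deck group. The preimage of $c_i$ has $d_j/o_{ij}$ components, and $o_{ij}\to\infty$. Hence the subspace
\[
W_j^0=\{x\in W_j : \omega(\wt c,x)=0\text{ whenever }\wt c\to c_i\text{ and }i\notin I\}
\]
has codimension $o(d_j)$ in $W_j$.

\begin{lemma} \label{visible}
For large $j$ there are $x\in W_j^0$ and $\wt L\to L_0$ with $\omega(\wt L,x)\neq0$.
\end{lemma}

\begin{proof}
The disc $D$ is essential and $N$ has genus at least two. So each component of $N\setminus D$ carries a nontrivial subgroup of $\pi_1(N)$, and the preimage of $N\setminus D$ in $N_j$ has $o(d_j)$ components. The graph dual to the preimage of $D$ therefore has $d_j$ edges and $o(d_j)$ vertices. Its first homology has dimension $d_j-o(d_j)$, and is a quotient of $H_1(N_j)$. Consequently the functionals $\omega(\wt L,\cdot)$, for $\wt L\to L_0$, have a common kernel of codimension $d_j-o(d_j)$ in $W_j$. For large $j$ this kernel cannot contain $W_j^0$.
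\end{proof}

\subsection{Computing $Q_j$}

\begin{lemma} \label{squares}
Fix $j$, and let $m$ be a positive common multiple of the orders $o_{ij}$, $i\notin I$. Then for all $x\in W_j^0$,
\[
m\,Q_j(x)=q\sum_{s=0}^{km-1}\ \sum_{\wt L\to L_s}\omega(\wt L,x)^2 .
\]
\end{lemma}

\begin{proof}
The multitwist $T^m$ has the lift
\[
\wt T=\prod_{i\in I}\ \prod_{\wt c\to c_i}\tau_{\wt c}^{\,mn_i}\cdot\prod_{i\notin I}\ \prod_{\wt c\to c_i}\tau_{\wt c}^{\,mn_i/o_{ij}} .
\]
All the curves appearing here are disjoint. So for $x\in W_j^0$,
\begin{equation} \label{T action}
\wt T_*x=x+m\sum_{i\in I}n_i\sum_{\wt c\to c_i}\omega(\wt c,x)\,\wt c .
\end{equation}

Let $\wt P$ be the lift of $P_m$ obtained by replacing each $\tau_{L_s}$ with $\prod_{\wt L\to L_s}\tau_{\wt L}$. The curves $\wt L$ for different $s$ may intersect, but their classes all lie in the isotropic subspace $\Lambda_j$. Hence for all $y\in H_1(S_j)$,
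\begin{equation} \label{P action}
\wt P_*y=y+q\sum_{s=0}^{km-1}\ \sum_{\wt L\to L_s}\omega(\wt L,y)\,\wt L .
\end{equation}

As $\varphi$ ranges over the lifts of $f^{km}$ to $F^{(j)}$, the maps $\wt P\circ(\varphi\times\id)$ range over all lifts of $h^{km}|_S$, by \eqref{power}. Lifting an isotopy from $T^m$ to $h^{km}|_S$, we find a $\varphi$ for which
\[
\wt T_*=\wt P_*\circ(\varphi\times\id)_* .
\]
Let $x\in W_j^0$, and put $y=(\varphi\times\id)_*x$. Then $y\in W_j$, because $\varphi\times\id$ preserves $F^{(j)}\times\{1\}$. Since $\wt T_*x=\wt P_*y$, equations \eqref{T action} and \eqref{P action} show that $x-y\in\Lambda_j$. But $W_j\cap\Lambda_j=0$, so $y=x$. Thus $\wt T_*x-x=\wt P_*x-x$, and the lemma follows on applying $\omega(\cdot,x)$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positivity}]
By Lemma \ref{squares}, the form $Q_j$ is nonnegative on $W_j^0$, which has codimension $o(d_j)$. By Lemmas \ref{visible} and \ref{squares}, it takes a positive value when $j$ is large, so $n$ is not identically zero. Lemma \ref{graph} and \eqref{sum} now give $\sum_in_i>0$.
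\end{proof}

\subsection{The knots}

The following proposition is not needed for Theorem \ref{thm}. It shows that the hypotheses of that theorem place no restriction on the Seifert form. Its proof uses a standard argument with distance in the curve complex; compare \cite{Sch}.

\begin{prop} \label{examples}
Let $V$ be a $2g\times2g$ integer matrix with $g\geq1$ and $\det(V-V^T)=1$. There is a knot with a unique minimal genus Seifert surface $F$ such that $F$ has Seifert matrix $V$, $F$ is totally knotted, and $M(F)$ contains no essential annulus.
\end{prop}

\begin{proof}
Myers's theorem \cite{Myers}, applied to $2g$ arcs in a ball, gives a handlebody $N\subset S^3$ of genus $2g$ whose exterior $M$ is irreducible, has incompressible boundary, and contains no essential annulus or torus. Identify $N$ with $F\times[-1,1]$, where $F$ has genus $g$ and one boundary component. Choose a basis of $H_1(F;\bZ)$ in which the skew-symmetrized Seifert form is $V-V^T$.

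Twisting about a disc $\Delta\subset N$ changes the Seifert form by $\pm(x\cdot\Delta)(y\cdot\Delta)$. Every primitive class in $H^1(N;\bZ)$ is dual to a disc, so these changes generate all symmetric integral forms. We may therefore assume that $F$ has Seifert matrix $V$.

There are pseudo-Anosov homeomorphisms of $\bdd N$ that extend over $N$ \cite{FL}, and orbits of a pseudo-Anosov map go to infinity in the curve complex \cite{MM}. Hence there are two separating meridians $a,b$ that fill $\bdd N$. The map $\theta=\tau_a\tau_b^{-1}$ is pseudo-Anosov \cite{Thurston} and extends over $N$ by twists about separating discs. So each surface $\theta^l(F)$ has Seifert matrix $V$ and exterior $M$, while the curves $\gamma_l=\theta^l(\bdd F)$ go to infinity in the curve complex.

Suppose that $\gamma_l$ bounds a connected orientable incompressible surface in $M$ of genus at most $g$ that is not boundary-parallel. Boundary-compress it as long as possible, each time keeping a component that is not boundary-parallel. After at most $2g-1$ steps we reach an essential surface with Euler characteristic at least $1-2g$, whose boundary is within distance $2g$ of $\gamma_l$. There are only finitely many such surfaces in $M$ up to isotopy \cite{JO}. So this cannot happen when $l$ is large.

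By \cite{ST88}, a Seifert surface that is not of minimal genus is disjoint from one of smaller genus. Likewise, a minimal genus surface that is not unique is disjoint from a nonisotopic one of minimal genus. For $\theta^l(F)$, either possibility would produce a surface of the kind just excluded. Hence $\theta^l(F)$ has the required properties for large $l$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm}]
(1) Each $F_q$ satisfies the same hypothesis as $F$, and the other surfaces of the family are obtained from it by twisting about the same disc. So it suffices to show that $F$ is not equivalent to $F_q$ when $q\neq0$.

Suppose that $H$ is an orientation-preserving homeomorphism of $S^3$ with $H(F)=F_q$. Both $H|_N$ and $\tau^q$ parametrize product neighbourhoods of $F_q$. By the uniqueness of such neighbourhoods, we may isotope $H$ so that $H(N)=N$ and
\[
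H|_N=\tau^q\circ\bigl(f\times(\pm\id)\bigr)
\]
for some homeomorphism $f$ of $F$. The second factor preserves the orientation of $N$.

Now $H$ also preserves $M=M(F)$. This manifold is irreducible because $N$ is connected, and its boundary is incompressible by assumption. By Proposition \ref{johannson}, there is $k>0$ such that $H^k|_M$ is isotopic to a product of twists about essential annuli and tori. The torus twists restrict to the identity on $\bdd M$. The annulus twists restrict to maps of the form $(\tau_a\tau_{a'}^{-1})^{\pm1}$. Since $M$ has no crossing annuli, the finitely many curves that occur have pairwise geometric intersection number zero, so they can be made simultaneously disjoint. Thus $H^k|_{\bdd N}$ is isotopic to a multitwist of total exponent zero. This contradicts Theorem \ref{positivity}.

(2) Suppose that a cosmetic generalized crossing change turns $K$ into $K'$. Take $F$ and $F_q$ as in Proposition \ref{gabai}. An ambient isotopy from $K'$ to $K$ carries $F_q$ to a minimal genus Seifert surface $F'$ for $K$. As oriented manifolds,
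\[
M(F')\cong M(F_q)=M(F).
\]
By hypothesis $F'$ is equivalent to $F$. Hence $F_q$ is equivalent to $F$, contradicting (1).
\end{proof}

\begin{rmk}
Theorem \ref{positivity} makes no reference to the exterior, and so it constrains every equivalence between a Seifert surface and one of its twists. Two things prevent the argument from answering Problem \ref{prob} in full. If $M(F)$ has compressible boundary or crossing annuli, then $H|_{\bdd N}$ may have pseudo-Anosov components. If $K$ has inequivalent minimal genus surfaces with homeomorphic exteriors, then an isotopy from $K'$ to $K$ need not give an equivalence between $F_q$ and $F$.
\end{rmk}

\begin{thebibliography}{BFKP12}

\bibitem[BFKP12]{BFKP} C. Balm, S. Friedl, E. Kalfagianni and M. Powell, {\it Cosmetic crossings and Seifert matrices}, Comm. Anal. Geom. {\bf 20} (2012).

\bibitem[Bo23]{Bon} J. Boninger, {\it On the cosmetic crossing conjecture for special alternating links}, Proc. Amer. Math. Soc. Ser. B {\bf 10} (2023).

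\bibitem[FL80]{FL} A. Fathi and F. Laudenbach, {\it Diff\'eomorphismes pseudo-Anosov et d\'ecomposition de Heegaard}, C. R. Acad. Sci. Paris {\bf 291} (1980).

\bibitem[Ga87]{Gabai} D. Gabai, {\it Foliations and the topology of 3-manifolds. II}, J. Differential Geom. {\bf 26} (1987).

\bibitem[It22]{Ito} T. Ito, {\it Cosmetic crossing conjecture for genus one knots with non-trivial Alexander polynomial}, Proc. Amer. Math. Soc. {\bf 150} (2022).

\bibitem[JO84]{JO} W. Jaco and U. Oertel, {\it An algorithm to decide if a 3-manifold is a Haken manifold}, Topology {\bf 23} (1984).

\bibitem[Jo79]{Joh} K. Johannson, {\it Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem[Ka12]{Kal} E. Kalfagianni, {\it Cosmetic crossing changes of fibered knots}, J. Reine Angew. Math. {\bf 669} (2012).

\bibitem[Ki97]{Kirby} R. Kirby (ed.), {\it Problems in low-dimensional topology}, in: Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

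\bibitem[Le26]{Lee} S.-J. Lee, {\it Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem[LM17]{LM} T. Lidman and A. H. Moore, {\it Cosmetic surgery in L-spaces and nugatory crossings}, Trans. Amer. Math. Soc. {\bf 369} (2017).

\bibitem[LP16]{LP} R. Lyons and Y. Peres, {\it Probability on trees and networks}, Cambridge Univ. Press, 2016.

\bibitem[MM99]{MM} H. Masur and Y. Minsky, {\it Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. {\bf 138} (1999).

\bibitem[Mc06]{McC} D. McCullough, {\it Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. {\bf 6} (2006).

\bibitem[My93]{Myers} R. Myers, {\it Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. {\bf 49} (1993).

\bibitem[Oe02]{Oertel} U. Oertel, {\it Automorphisms of three-dimensional handlebodies}, Topology {\bf 41} (2002).

\bibitem[Sc06]{Sch} M. Scharlemann, {\it Proximity in the curve complex: boundary reduction and bicompressible surfaces}, Pacific J. Math. {\bf 228} (2006).

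\bibitem[ST88]{ST88} M. Scharlemann and A. Thompson, {\it Finding disjoint Seifert surfaces}, Bull. London Math. Soc. {\bf 20} (1988).

\bibitem[ST89]{ST89} M. Scharlemann and A. Thompson, {\it Link genus and the Conway moves}, Comment. Math. Helv. {\bf 64} (1989).

\bibitem[Sm99]{Smith} I. Smith, {\it Lefschetz fibrations and the Hodge bundle}, Geom. Topol. {\bf 3} (1999).

\bibitem[Th88]{Thurston} W. Thurston, {\it On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. {\bf 19} (1988).

\bibitem[To99]{Torisu} I. Torisu, {\it On nugatory crossings for knots}, Topology Appl. {\bf 92} (1999).

\end{thebibliography}

\end{document}
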